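\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A (\cite{AHL})}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Quasi-polynomial bounds for domination in multipartite digraphs and for Gallai colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a multipartite digraph with no cyclic triangle in which no $\beta+1$ vertices from different partite classes are independent. Gy\'arf\'as, Simonyi and T\'oth proved that $D$ can be dominated by a bounded number $h(\beta)$ of partite classes, with a factorial bound. We show that, for large $\beta$, the best possible $h$ satisfies
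$$2^{c\log^2\beta/\log\log\beta}\le h(\beta)\le 2^{C\log^2\beta},$$
where $c$ and $C$ are positive constants. The lower bound holds even if all classes are singletons, which disproves a conjecture of Harutyunyan, Le, Newman and Thomass\'e. The same estimates hold for the number of monochromatic components needed to cover a graph of independence number $\beta$ whose edges are colored without $3$-colored triangles.
\end{abstract}

\section{Introduction}

A Gallai coloring is an edge-coloring in which no triangle gets three different colors. When the underlying graph is complete, a theorem of Gallai \cite{GA} implies that a single color connects all the vertices. Gy\'arf\'as and S\'ark\"ozy \cite{GS} started the study of such colorings on arbitrary graphs. Gy\'arf\'as, Simonyi and T\'oth \cite{GST} then proved that the number of monochromatic components needed to cover the vertices is bounded in terms of the independence number. They derived this from a theorem on domination in multipartite digraphs without cyclic triangles.

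The bound in that theorem is factorial, although the examples in \cite{GST} leave room even for a linear one. For ordinary domination a polynomial bound was later conjectured in \cite{HLNT}. We show that the truth lies in between. In all these problems the order of growth is quasi-polynomial, and we determine it up to a $\log\log$ factor in the exponent.

The results on digraphs are stated in Subsection~\ref{multi}, and they are applied to Gallai colorings in Subsection~\ref{secgall}. Their proofs are given in Section~\ref{proofs}. Section~\ref{concl} is about the gap that remains.

\subsection{Dominating multipartite digraphs}\label{multi}

Our digraphs are finite and have neither loops nor pairs of opposite edges. Logarithms are to base $2$. A \emph{multipartite digraph} is a digraph $D$ together with a partition of its vertices into independent sets, the partite classes. As in \cite{GST}, let $k(D)$ be the least number of classes whose union sends an edge to every vertex outside it. An independent set is \emph{transversal} if no two of its vertices share a class, and $\beta(D)$ is the largest size of such a set. If all classes are singletons, then $k(D)$ is the domination number $\gamma(D)$ and $\beta(D)$ is the independence number $\alpha(D)$. A digraph without cyclic triangles is called \emph{clique-acyclic}.

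Let $h(\beta)$ be the maximum of $k(D)$ over clique-acyclic multipartite digraphs with $\beta(D)\le\beta$. Let $f(\alpha)$ be the maximum of $\gamma(D)$ over clique-acyclic digraphs with $\alpha(D)\le \alpha$. Clearly $f\le h$. The main theorem of \cite{GST} bounds $h$ by the solution of the recurrence $h(\beta)=3\beta+(2\beta+1)h(\beta-1)$. It is also shown there that $f(\alpha)\le\alpha\cdot\alpha!$ and $f(2t)\ge 3t$. We are not aware of any later improvement on the order of these bounds. Our first result replaces the factorial by a quasi-polynomial.

\begin{theorem}\label{main}
For every $\beta\ge1$ we have $h(\beta)\le(8\beta)^{2\log\beta+5}$. Moreover, every clique-acyclic multipartite digraph $D$ with $\beta(D)\le\beta$ has a set $S$ of at most this many vertices which sends an edge to every vertex outside the classes met by $S$.
\end{theorem}

Harutyunyan, Le, Newman and Thomass\'e proved that the fractional domination number of any digraph is at most $2\alpha(D)$, and conjectured that $f$ is bounded by a polynomial (Conjecture~3.5 in the arXiv version of \cite{HLNT}). Our second result shows that this is false and that Theorem~\ref{main} is nearly sharp.

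\begin{theorem}\label{lower}
There is a constant $c>0$ such that for all sufficiently large $\alpha$,
$$h(\alpha)\ge f(\alpha)\ge 2^{c\log^2\alpha/\log\log\alpha}.$$
\end{theorem}

Thus both functions are of the form $2^{(\log\alpha)^{2-o(1)}}$. The proof of Theorem~\ref{lower} has two parts. Call a set of vertices \emph{acyclic} if it contains no directed cycle. The first part turns the order of a digraph without large acyclic sets into a domination number.

\begin{prop}\label{transfer}
If some clique-acyclic digraph on $N$ vertices has no acyclic set of more than $a$ vertices, then $f(a)\ge N$.
\end{prop}

The second part supplies the digraphs.

\begin{theorem}\label{acyc}
There is a constant $c>0$ such that for every sufficiently large integer $s$ there is a clique-acyclic digraph on at least $2^{cs^2/\log s}$ vertices with no acyclic set of $2^{10s}$ vertices.
\end{theorem}

The closest earlier work is that of Hajebi \cite{Haj}, who recently showed that $N$ can be superpolynomial in $a$. This disproved the directed Erd\H{o}s--Hajnal conjecture, as well as the conjecture of \cite{HLNT2} that the dichromatic number of clique-acyclic digraphs is polynomial in $\alpha$. Combined with Proposition~\ref{transfer}, his result already shows that $f$ is not polynomially bounded. His amplification theorem gives bounds of the form $\log N\ge c(\log a)^{1+1/j}$ with a fixed integer $j\ge2$. Theorem~\ref{acyc}, whose proof does not rely on \cite{Haj}, raises the exponent to $2-o(1)$. By Theorem~\ref{main} and Proposition~\ref{transfer} the exponent cannot exceed~$2$.

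\subsection{Application to Gallai colorings}\label{secgall}

Let $g(\alpha)$ be the least number such that the vertices of every Gallai colored graph with independence number at most $\alpha$ can be covered by $g(\alpha)$ monochromatic components. (A single vertex counts as a component in any color that misses it.) The upper bound in \cite{GST} is factorial, and an example from \cite{GS} gives $g(\alpha)\ge c\alpha^2/\log\alpha$. Both bounds can now be improved.

\begin{theorem}\label{gall}
We have $f(\alpha)\le g(\alpha)\le\alpha h(\alpha)$. Hence, for some $c>0$ and all large $\alpha$,
$$2^{c\log^2\alpha/\log\log\alpha}\le g(\alpha)\le(8\alpha)^{2\log\alpha+6}.$$
\end{theorem}

\begin{proof}
Given a clique-acyclic digraph, color each edge by its tail. Every triangle is transitive, so two of its edges have the same color. Every monochromatic component consists of one vertex and some of its outneighbors. A cover by $k$ components therefore gives a dominating set of size at most $k$, and so $f(\alpha)\le g(\alpha)$.

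For the upper bound we recall the reduction of \cite{GST}. Fix a vertex $v$ of a Gallai colored graph with independence number at most $\alpha$. Its nonneighbors can be covered by $g(\alpha-1)$ components, where $g(0)=0$. Let $A_i$ be the set of vertices joined to $v$ in color $i$. An edge between different sets $A_i$ and $A_j$ has color $i$ or $j$, and we direct it away from the set whose index is its color. Ignoring the edges inside the sets $A_i$, we get a multipartite digraph $D$ with $\beta(D)\le\alpha$. A cyclic triangle of $D$ would have three colors, so there is none. The component of $v$ in color $i$ contains $A_i$ and its outneighbors. Hence $v$ and its neighbors can be covered by $h(\alpha)$ components, and $g(\alpha)\le g(\alpha-1)+h(\alpha)$. Since $h$ is nondecreasing, $g(\alpha)\le\alpha h(\alpha)$.
\end{proof}

\section{Proofs}\label{proofs}

We write $N_+(v)$ and $N_-(v)$ for the outneighborhood and the inneighborhood of a vertex $v$. Two standard inequalities will be used. The first is the weighted form of Tur\'an's theorem, due to Motzkin and Straus \cite{MS}. If a graph on $Y$ has independence number at most $\beta$ and $\mu$ is a nonnegative weight function, then the sum of $\mu(x)\mu(y)$ over the ordered pairs of equal or adjacent vertices is at least $\mu(Y)^2/\beta$. The second is the bounded differences inequality \cite{McD}. Let $\phi$ be a function of $n$ independent random variables that changes by at most $1$ when one variable is changed. Then for $u>0$ each of the events $\phi\ge\EE\phi+u$ and $\phi\le\EE\phi-u$ has probability at most $e^{-2u^2/n}$.

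\subsection{The upper bound}

In a multipartite digraph $D$, say that $y$ is \emph{free from} $x$ if they lie in different classes and $(x,y)\notin E(D)$. We will find a sequence of large sets with no edge going from a later set to an earlier one. Then we choose a vertex from each set so that no edge goes forward either. The following lemma provides a notion of ``large'' for which the second step is always possible. It does not need the absence of cyclic triangles.

\begin{lemma}\label{measure}
Let $r$ and $1/\delta$ be positive integers. Suppose that for every set of at most $64r^3/\delta^2$ vertices of $D$ some vertex is free from all of them. Then there is a probability distribution $\mu$ on $V(D)$ with the following property. Whenever the sets $X_1,\dots,X_r$ have measure at least $\delta$, there are $x_i\in X_i$ such that $x_j$ is free from $x_i$ for all $i<j$.
\end{lemma}

\begin{proof}
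Put $m=8r/\delta$. A \emph{stack} is a sequence of $r$ \emph{layers}, each an $m$-tuple of vertices, such that every entry is free from all entries of the earlier layers. Stacks exist: choose $r$ vertices in turn, each free from the previous ones, and repeat each of them $m$ times. Any $m$ stacks $\omega_1,\dots,\omega_m$ have $rm^2=64r^3/\delta^2$ entries in total. So we can fix a vertex $y(\omega_1,\dots,\omega_m)$ that is free from all of these entries.

Let $\pi$ be a probability distribution on the stacks, and let $\omega_1,\dots,\omega_m$ be independent with distribution $\pi$. Let $\mu$ be the distribution of $y(\omega_1,\dots,\omega_m)$. For a stack $\omega$, let $\mu^i_\omega$ be the distribution of this vertex when $\omega_i$ is replaced by $\omega$, and put $\mu_\omega=\frac1m\sum_{i=1}^m\mu^i_\omega$. Every vertex in the support of $\mu_\omega$ is free from all entries of $\omega$.

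Now draw $\omega$ from $\pi$, delete its first layer, and append a new last layer consisting of $m$ independent samples from $\mu_\omega$. The result is again a stack. Its distribution depends continuously on $\pi$, so by Brouwer's fixed point theorem we can choose $\pi$ for which this distribution is $\pi$ itself. For $j<r$, layer $j$ of the new stack is layer $j+1$ of the old one. Hence, for this $\pi$, all $r$ layers have the same distribution as the appended layer.

Let $\mu(X)\ge\delta$, and let $I$ be the indicator of the event $y(\omega_1,\dots,\omega_m)\in X$. The random variable $\mu^i_{\omega_i}(X)-\mu(X)$ is the orthogonal projection of $I-\EE I$ onto the space of mean zero functions of $\omega_i$. These $m$ spaces are pairwise orthogonal. By convexity and Bessel's inequality, for $\omega$ drawn from $\pi$,
$$\EE\big(\mu_\omega(X)-\mu(X)\big)^2\le\frac1m\sum_{i=1}^m\EE\big(\mu^i_\omega(X)-\mu(X)\big)^2\le\frac{\operatorname{Var}I}{m}\le\frac{\mu(X)}m.$$
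By Chebyshev's inequality, $\mu_\omega(X)<\mu(X)/2$ has probability at most $4/(m\delta)=1/(2r)$. For every other $\omega$, the appended layer misses $X$ with probability at most $(1-\delta/2)^m\le e^{-4r}<1/(2r)$. So any given layer of a random stack misses $X$ with probability less than $1/r$. It follows that in some stack the $i$-th layer meets $X_i$ for every $i$.
\end{proof}

\begin{lemma}\label{both}
Let $\beta(D)\le\beta$, and let $\mu$ be a probability distribution on $V(D)$ in which every class has measure at most $\delta$. If $\mu(X)\ge4\beta\delta$, then for some $v\in X$ both $X\cap N_+(v)$ and $X\cap N_-(v)$ have measure at least $\mu(X)/(8\beta)$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of those $v\in X$ with $\mu(X\cap N_+(v))<\mu(X)/(8\beta)$. Join two vertices of $Y$ if they are adjacent in $D$ or belong to the same class. This graph has independence number at most $\beta$. If $\mu(Y)>0$, the Motzkin--Straus inequality gives
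$$\frac{\mu(Y)^2}{\beta}\le\sum_{v\in Y}\mu(v)\big(\delta+2\mu(Y\cap N_+(v))\big)<\mu(Y)\Big(\delta+\frac{\mu(X)}{4\beta}\Big).$$
Thus $\mu(Y)<\beta\delta+\mu(X)/4\le\mu(X)/2$. The same holds for the set defined by inneighborhoods, so some $v\in X$ belongs to neither set.
\end{proof}

The repeated splitting in the next proof goes back to Erd\H{o}s and Hajnal \cite{EH}.

\begin{proof}[Proof of Theorem~\ref{main}.]
Put $r=\beta+1$, $\ell=\lfloor\log\beta\rfloor+1$ and $\delta=(8\beta)^{-\ell}$. Then $2^\ell\ge r$ and
$$64r^3/\delta^2\le(8\beta)^{2\ell+3}\le(8\beta)^{2\log\beta+5}.$$
Suppose that there is no set $S$ as in the theorem. Then Lemma~\ref{measure} applies and gives a distribution $\mu$. Every class has measure less than $\delta$, since otherwise we could take all the $X_i$ equal to that class.

For $j=0,\dots,\ell$ we construct a sequence of $2^j$ sets, each of measure at least $(8\beta)^{-j}$, with no edge from a later set to an earlier one. We start with $V(D)$. If $j<\ell$, then each set $X$ of the current sequence has measure at least $8\beta\delta$. Take the vertex $v$ given by Lemma~\ref{both} and replace $X$ by $X\cap N_-(v)$ and $X\cap N_+(v)$, in this order. An edge from the second set to the first would form a cyclic triangle with $v$, so the new sequence is as required.

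Apply the property of $\mu$ to the first $r$ sets of the last sequence. We get $\beta+1$ vertices from different classes with no edge between them in either direction, a contradiction. Hence $S$ exists, and the classes that meet it dominate $D$.
\end{proof}

\subsection{From acyclic sets to domination}

We need the following theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu, which rests on a result of Haight in additive number theory. Kor\'andi and Sudakov \cite{KS} applied it earlier to domination in $3$-tournaments.

\begin{theoremA}
For all positive integers $k$ and $l$ there is a finite digraph in which every directed cycle has length at least $k$ and every set of at most $l$ vertices has a common inneighbor.
\end{theoremA}

\begin{proof}[Proof of Proposition~\ref{transfer}.]
Let $F$ be the given digraph. Let $R$ be provided by Theorem~A with $k=N+3$ and $l=N$, and order $V(R)$ linearly. Define $D$ on $V(F)\times V(R)$ by letting $(u,x)$ send an edge to $(v,y)$ if
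$$u=v\ \text{ and }\ x<y,\qquad\text{or}\qquad(u,v)\in E(F)\ \text{ and }\ (y,x)\notin E(R).$$
This is a subgraph of the digraph obtained from $F$ by substituting a transitive tournament for each vertex. Hence $D$ is clique-acyclic.

The vertices of an independent set of $D$ have distinct first coordinates. If these coordinates contained a directed cycle of $F$, then the corresponding second coordinates, read backwards, would form a closed directed walk of length at most $N$ in $R$. There is no such walk, so $\alpha(D)\le a$.

Now let $S\subseteq V(D)$ have fewer than $N$ elements. Choose a vertex $v$ of $F$ that is not a first coordinate in $S$, and a common inneighbor $y$ in $R$ of the second coordinates in $S$. Then $(v,y)$ is not in $S$ and receives no edge from it. Thus $\gamma(D)\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}.]
Apply Proposition~\ref{transfer} to the digraph of Theorem~\ref{acyc} with $s=\lfloor(\log\alpha)/10\rfloor$.
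\end{proof}

\subsection{The construction}

It remains to prove Theorem~\ref{acyc}. From now on $s$ is sufficiently large, and
$$Q=\mathbb{Z}_4^s,\qquad q=|Q|=4^s,\qquad d=\lfloor s/\log s\rfloor.$$
We use two kinds of auxiliary digraphs on $Q$. The first is a directed version of the well-known triangle-free graph joining nearly antipodal points of a cube. Let $(u,v)$ be an edge of $\Gamma$ if $v_i-u_i=1$ holds for more than $2s/3$ coordinates $i$.

\begin{obs}\label{gamma}
The digraph $\Gamma$ has no closed directed walk of length $1$, $2$ or $3$. If $A,B\subseteq Q$ both have more than $e^{-s/18}q$ elements, then $\Gamma$ has an edge from $A$ to $B$.
\end{obs}

\begin{proof}
Along a closed walk of length at most $3$ some coordinate would increase by $1$ in every step, which is impossible modulo $4$. For the second statement, let $\phi(v)$ be the Hamming distance of a uniformly random $v\in Q$ from $A+(1,\dots,1)$. Each of the events $\phi\le\EE\phi-s/6$ and $\phi\ge\EE\phi+s/6$ has probability at most $e^{-s/18}$. As $\PP(\phi=0)>e^{-s/18}$, we have $\EE\phi<s/6$. So some $v\in B$ has $\phi(v)<s/3$, and this $v$ receives an edge from $A$.
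\end{proof}

The second ingredient is a family of tournaments that behave independently of each other on all sufficiently spread out distributions.

\begin{lemma}\label{tour}
There are tournaments $T_0,\dots,T_{d-1}$ on $Q$ with the following property. Let $j_1,\dots,j_L\in\{0,\dots,d-1\}$ be distinct. Let $u$ and $v$ be independent random vectors in $Q^L$ such that, for each $i$, neither $u_i$ nor $v_i$ takes any value with probability more than $s^{-4}2^{-12i}$. Then with positive probability $(u_i,v_i)\in E(T_{j_i})$ for all $i$.
\end{lemma}

\begin{proof}
Choose the tournaments independently and uniformly at random. Fix $1\le i\le d$ and put $m=16^is^2$. Consider distinct indices $j_1,\dots,j_i$ and vectors $u^1,\dots,u^m,v^1,\dots,v^m\in Q^i$ whose $2m$ last coordinates are all different. For $l\le i$, let $e_l$ be the number of pairs $(a,b)$ such that $(u^a_n,v^b_n)\in E(T_{j_n})$ for all $n\le l$. Given all tournaments other than $T_{j_i}$, the number $e_i$ is binomial with parameters $e_{i-1}\le m^2$ and $1/2$. Therefore
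\begin{equation}\label{half}
e_i\ge\tfrac12e_{i-1}-\tfrac12\,4^{-i}m^2
\end{equation}
fails with probability at most $\exp(-16^{-i}m^2/2)=\exp(-ms^2/2)$. The number of choices of the indices and the vectors is at most $d^iq^{2mi}\le q^{3md}\le\exp(ms^2/4)$. Summing over $i$, we see that the tournaments can be fixed so that (\ref{half}) holds for all choices.

Now let $u$ and $v$ be as in the lemma, and let $p_i$ be the probability that the first $i$ of the required edges are present. We show by induction that $p_i\ge4^{-i}$, starting from $p_0=1$. Take $m=16^is^2$ independent copies of each of $u$ and $v$, and keep only their first $i$ coordinates. Two of the $2m$ last coordinates coincide with probability at most $2m^2s^{-4}2^{-12i}\le\frac12 4^{-i}$. In that case we use $e_i\ge\frac12e_{i-1}-m^2$, and otherwise we use (\ref{half}). Since $\EE e_l=p_lm^2$, taking expectations gives $p_i\ge\frac12p_{i-1}-4^{-i}\ge4^{-i}$.
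\end{proof}

Fix such tournaments, and take a complete binary tree whose root has depth $0$ and whose leaves have depth $d$. We call its vertices \emph{nodes}. Our digraph $F$ has vertex set $\{1,\dots,N\}$, with $N$ to be chosen later. Every vertex $x$ gets a \emph{label} $x_\nu\in Q$ at every node $\nu$. All labels are independent and uniformly random.

To an ordered pair $(x,y)$ of vertices we assign a \emph{route} in the tree, starting at the root. At an inner node $\nu$ of depth $j$ the route
\begin{itemize}
\item moves to the left child if $x_\nu=y_\nu$,
\item moves to the right child if $(x_\nu,y_\nu)\in E(T_j)$,
\item stops otherwise.
\end{itemize}
The pair $(x,y)$ is an edge of $F$ if its route reaches a leaf $\lambda$ and $(x_\lambda,y_\lambda)\in E(\Gamma)$. The requirement ``equal or joined by an edge'' is that of the strong product of digraphs. Strong and lexicographic powers are also basic tools in \cite{Haj}. Here the outcome of each comparison decides which labels are compared next.

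\begin{obs}\label{notri}
For every choice of the labels, $F$ has no loops, no opposite edges and no cyclic triangles.
\end{obs}

\begin{proof}
Consider a closed directed walk of length at most $3$ in $F$. Suppose that the routes of its edges all reach an inner node $\nu$, where some turn left and some turn right. The label at $\nu$ does not change along the edges whose routes turn left. So the other edges give a closed walk of length $1$ or $2$ in a tournament, which is impossible. Hence all the routes end in the same leaf, and the labels at this leaf contradict Observation~\ref{gamma}.
\end{proof}

\subsection{Finding backward edges}

Fix a set $X$ of $q^5$ vertices and a linear order on it. An edge $(x,y)$ inside $X$ is \emph{backward} if $y<x$. We will show that the probability of $X$ having no backward edge is small enough for a union bound over all ordered sets.

A set $Y\subseteq X$ \emph{fails at} a node $\nu$ if it contains no backward edge whose route visits $\nu$. This event depends only on the labels of the vertices of $Y$ at the ancestors of $\nu$ and in the subtree rooted at $\nu$. The \emph{left ancestors} and \emph{right ancestors} of $\nu$ are the nodes where the path from the root to $\nu$ turns left and right, respectively.

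Let $\rho$ be a real number. A nonempty set $Y$ is \emph{$\rho$-spread} along a sequence of nodes $\eta_1,\dots,\eta_L$ if, for each $i$, no label at $\eta_i$ is shared by more than $2^{-\rho-12i}|Y|$ vertices of $Y$. We call $Y\subseteq X$ a \emph{$\rho$-piece at $\nu$} if
\begin{itemize}
\item[(i)] the label at each left ancestor of $\nu$ is constant on $Y$,
\item[(ii)] $Y$ is $\rho$-spread along some ordering of the right ancestors of $\nu$,
\item[(iii)] $|Y|\ge2^\rho q^4$.
\end{itemize}
The parameter $\rho$ measures how much we can afford to shrink $Y$. Indeed, a nonempty subset $Y'$ of a $\rho$-piece $Y$ is a $\rho'$-piece for every $\rho'\le\rho-\log(|Y|/|Y'|)$. Whenever we consider a piece at $\nu$, the labels at the proper ancestors of $\nu$ are regarded as fixed, and probabilities refer to the other labels.

Our first lemma says that a fresh label usually cuts a spread set into many spread sets.

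\begin{lemma}\label{split}
Let $16\log s\le\rho\le s/4$ and $L\le d$. Fix the labels at $\eta_1,\dots,\eta_L$, and let $Y$ be a set of $n\ge q^2$ vertices that is $\rho$-spread along these nodes. Reveal the labels of $Y$ at a further node $\tau$. With probability at least $1-2^{-\rho n/11}$ there are a set $A\subseteq Q$ with $|A|>e^{-s/18}q$ and sets $Y_\sigma\subseteq\{x\in Y:x_\tau=\sigma\}$ for $\sigma\in A$, such that $\sum_{\sigma\in A}|Y_\sigma|\ge n/4$, and each $Y_\sigma$ has at least $n/(4q)$ vertices and is $\rho/2$-spread along $\eta_1,\dots,\eta_L$.
\end{lemma}

\begin{proof}
Put $\Lambda=2^{\rho/4}\ge s^4$. For $1\le i\le L$, call two vertices of $Y$ \emph{$i$-equivalent} if they have the same label at $\eta_i$. Call any two vertices of $Y$ $0$-equivalent. The $i$-equivalence classes have size at most $M_i$, where $M_0=n$ and $M_i=2^{-\rho-12i}n$ for $i\ge1$. Note that $M_i\ge q$.

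Reveal the labels at $\tau$ one vertex at a time. Reject $x$ if, for some $0\le i\le L$, at least $\Lambda M_i/q$ previously accepted vertices are $i$-equivalent to $x$ and have the label $x_\tau$ at $\tau$. Otherwise accept $x$. For each $i$ at most $q/\Lambda$ values of $x_\tau$ lead to rejection. So, whatever happened earlier, $x$ is rejected with probability at most $(d+1)/\Lambda\le\Lambda^{-3/4}/4$. The probability of at least $n/2$ rejections is thus at most
$$2^n(\Lambda^{-3/4}/4)^{n/2}=2^{-3\rho n/32}\le2^{-\rho n/11}.$$

Suppose that there are fewer rejections. Let $Y_\sigma$ be the set of accepted vertices with label $\sigma$, and let $A$ consist of those $\sigma$ for which $|Y_\sigma|\ge n/(4q)$. Then $\sum_{\sigma\in A}|Y_\sigma|\ge n/2-n/4$. Each $Y_\sigma$ meets each $i$-equivalence class in at most $\lceil\Lambda M_i/q\rceil\le2\Lambda M_i/q$ vertices. For $i=0$ this gives
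$$|A|\ge q/(8\Lambda)\ge2^{-s/16-3}q>e^{-s/18}q.$$
For $i\ge1$ and $\sigma\in A$ we have $2\Lambda M_i/q\le8\Lambda2^{-\rho-12i}|Y_\sigma|\le2^{-\rho/2-12i}|Y_\sigma|$, as required.
\end{proof}

Put $\eps=1/1000$. We next estimate what a single leaf contributes.

\begin{lemma}\label{exit}
Let $\rho\le s/4$, and let $Y$ be a $\rho$-piece at an inner node $\nu$. Then $Y$ fails at the left child of $\nu$ with probability at most $2^{-\eps(\rho-48\log s)|Y|}$.
\end{lemma}

\begin{proof}
We may assume that $\rho>48\log s$, so $n=|Y|\ge q^4$. Let $\eta_1,\dots,\eta_L$ be the ordering given by (ii). Let $\lambda$ be the leaf reached from $\nu$ by one left turn followed by right turns only, and let $\eta_{L+1},\dots,\eta_{L'}$ be the remaining right ancestors of $\lambda$. We reveal labels in three steps.

First reveal the labels at $\eta_{L+1},\dots,\eta_{L'}$. Call a label \emph{heavy} at a node if more than $2^{-s}n$ vertices of $Y$ have it there. At most $2^s$ labels are heavy at each node. There are at most $q^{d2^s}\le2^n$ ways to prescribe $2^s$ labels for each of these nodes. For a fixed prescription, each vertex independently receives some prescribed label with probability at most $d2^{-s}$. So the probability that at least $n/2$ vertices have a heavy label at one of these nodes is at most
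$$4^n(d2^{-s})^{n/2}\le2^{-sn/4}\le2^{-\rho n}.$$
Otherwise the set $Y'$ of vertices without such a label has at least $n/2$ elements. Since $\rho+12d\le s$, it is $(\rho-1)$-spread along $\eta_1,\dots,\eta_{L'}$. From now on spread refers to this sequence.

Next reveal the labels at $\nu$ and apply Lemma~\ref{split} to $Y'$. Except with probability $2^{-(\rho-1)n/22}$, we obtain disjoint $(\rho-1)/2$-spread sets $Y_\sigma$ of total size at least $n/8$. Each of them has at least $q^3/8$ vertices, and the label at $\nu$ is constant on each.

Finally, cut each $Y_\sigma$ into a lower half $Y_\sigma^-$ and an upper half $Y_\sigma^+$ in the order of $X$. Both halves have at least $|Y_\sigma|/3\ge q^2$ vertices and are $\rho/3$-spread. Reveal their labels at $\lambda$. By Lemma~\ref{split}, the conclusion of that lemma holds for both halves except with probability
$$2\cdot2^{-\rho|Y_\sigma|/99}\le2^{-\rho|Y_\sigma|/100}.$$
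When it holds, Observation~\ref{gamma} gives $\rho/6$-spread sets $U^+\subseteq Y_\sigma^+$ and $U^-\subseteq Y_\sigma^-$ such that $(x_\lambda,y_\lambda)\in E(\Gamma)$ for all $x\in U^+$ and $y\in U^-$. We have $\rho/6\ge4\log s$, and the nodes $\eta_i$ have distinct depths. So Lemma~\ref{tour} applies to the labels at $\eta_1,\dots,\eta_{L'}$ of independent uniformly random vertices of $U^+$ and $U^-$. It yields $x\in U^+$ and $y\in U^-$ whose labels satisfy the condition for turning right at every $\eta_i$. Their labels agree at every left ancestor of $\lambda$. Hence the route of $(x,y)$ reaches $\lambda$, and $(x,y)$ is a backward edge.

The last step is independent for different $\sigma$, so it is unsuccessful for all $\sigma$ with probability at most $2^{-\rho n/800}$. The three error probabilities add up to at most $3\cdot2^{-\rho n/800}\le2^{-\eps\rho n}$.
\end{proof}

The main lemma multiplies this exponent by the height of the node. The idea is as follows. If the labels at $\nu$ are well distributed, then a piece passes to the right child at no cost, and Lemma~\ref{exit} gives an independent extra chance on the left. If they are concentrated, which is unlikely, then the parameter $\rho$ is shared between the two children with a loss of only $O(\log s)$.

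\begin{lemma}\label{key}
Put $\rho_0=50\log s$. Let $\rho\le s/4$, and let $Y$ be a $\rho$-piece at a node $\nu$ of depth $d-t$. Then $Y$ fails at $\nu$ with probability at most $2^{-\eps t(\rho-\rho_0)|Y|}$.
\end{lemma}

\begin{proof}
We use induction on $t$. There is nothing to prove if $t=0$ or $\rho\le\rho_0$, so assume that $t\ge1$ and $\rho>\rho_0$. Then $n=|Y|\ge q^4$. For a partition $Y=W\cup Z$ with $|W|=w$ and $|Z|=z$, consider the following events.
\begin{itemize}
\item[$\mathcal A$:] Every label at $\nu$ that occurs in $W$ occurs there more than $2^{-s}n$ times, and $W$ fails at $\nu$.
\item[$\mathcal B$:] No label at $\nu$ occurs more than $2^{-s}n$ times in $Z$, and $Z$ fails at $\nu$.
\end{itemize}
If $Y$ fails at $\nu$, then both events hold for at least one of the $2^n$ partitions. For a fixed partition they are independent, since they concern disjoint sets of vertices. We claim that
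\begin{align}
-\log\PP(\mathcal A)&\ge\eps t(\rho-\rho_0)w+0.9sw-2n,\label{boundA}\\
-\log\PP(\mathcal B)&\ge\eps t(\rho-\rho_0)z+2\eps z\log s-2\eps tw.\label{boundB}
\end{align}
As $s$ is large, both $0.9s-2\eps t$ and $2\eps\log s$ are at least $3$. So these inequalities imply $\PP(\mathcal A\cap\mathcal B)\le2^{-\eps t(\rho-\rho_0)n-n}$, and the lemma follows by summing over the partitions.

\smallskip
We first prove (\ref{boundB}), which is trivial for $z=0$. Otherwise $Z$ is a $\rho'$-piece at $\nu$, where $\rho'=\rho-\log(n/z)$. By Lemma~\ref{exit} it fails at the left child with probability at most $2^{-\eps(\rho'-\rho_0+2\log s)z}$. Fix any labels at $\nu$ and in the left subtree for which this failure occurs and the first condition of $\mathcal B$ holds. Append $\nu$ to the \emph{end} of the ordering in (ii). For every $i\le d$ we have
$$2^{-s}n\le2^{-\rho-12i}n=2^{-\rho'-12i}z,$$
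so $Z$ is a $\rho'$-piece at the right child. By induction it fails there with conditional probability at most $2^{-\eps(t-1)(\rho'-\rho_0)z}$. Multiplying the two bounds and using $z\log(n/z)\le(n-z)\log e\le2w$, we get (\ref{boundB}).

\smallskip
We turn to (\ref{boundA}). The first condition of $\mathcal A$ implies that $W$ uses at most $2^s$ labels at $\nu$. This has probability at most $q^{2^s}(2^s/q)^w\le2^{n-sw}$. Fix labels at $\nu$ that satisfy this condition, and divide $W$ into \emph{cells} according to them. For $0\le j<s$, let $W_j$ be the union of the cells whose size lies in $(2^{-j-1}n,2^{-j}n]$. These sets partition $W$. We consider only the nonempty ones, and write $w_j=|W_j|$ and $\theta_j=\log(n/w_j)$.

Each cell in $W_j$ is a $(\rho-j-1)$-piece at the left child. The set $W_j$ itself is a $\rho_j$-piece at the right child, where
$$\rho_j=\min\{\rho,j\}-12-\theta_j.$$
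To see this, put $\nu$ at the \emph{beginning} of the ordering in (ii). No label at $\nu$ occurs in $W_j$ more than $2^{-j}n\le2^{-\rho_j-12}w_j$ times. For the node that moves from position $i$ to position $i+1$, the corresponding bound is $2^{-\rho-12i}n\le2^{-\rho_j-12(i+1)}w_j$. Conditions (i) and (iii) are inherited from $Y$.

If $W$ fails at $\nu$, then all cells fail at the left child and all sets $W_j$ fail at the right child. These events are independent, because no two of them involve the same unrevealed label. Apply the induction hypothesis to every $W_j$, and also to the cells of those $W_j$ for which $j\le\rho$. If $j\le\rho$, the two parameters belonging to a vertex of $W_j$ satisfy
$$(\rho-j-1-\rho_0)+(\rho_j-\rho_0)=\rho-2\rho_0-13-\theta_j.$$
If $j>\rho$, then $\rho_j-\rho_0$ alone exceeds the right-hand side. Furthermore,
$$w_j\theta_j=2w_j\log s+w_j\log\frac{n}{s^2w_j}\le2w_j\log s+\frac{2n}{s^2},$$
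so $\sum_jw_j\theta_j\le2w\log s+2n/s$. Since $\rho_0+13+2\log s\le53\log s$, we obtain
$$-\log\PP(\mathcal A)\ge sw-n+\eps(t-1)\Big((\rho-\rho_0)w-53w\log s-\frac{2n}s\Big).$$
Here $t\log s\le s$ and $\rho-\rho_0\le s$. The right-hand side is therefore at least
$$\eps t(\rho-\rho_0)w+(1-54\eps)sw-2n,$$
which proves (\ref{boundA}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyc}.]
Let $N=\lfloor2^{\eps ds/6}\rfloor$. Any ordered set $X$ of $q^5$ vertices is an $s/4$-piece at the root. By Lemma~\ref{key} it has no backward edge with probability at most
$$2^{-\eps d(s/4-\rho_0)q^5}\le2^{-\eps dsq^5/5}.$$
There are at most $N^{q^5}$ such ordered sets, so the labels can be chosen in such a way that all of them have a backward edge. An acyclic set has an order without backward edges. Hence $F$ has no acyclic set of $q^5=2^{10s}$ vertices. It is clique-acyclic by Observation~\ref{notri}, and $\log N\ge\eps s^2/(7\log s)$.
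\end{proof}

\section{On the remaining gap}\label{concl}

Our upper and lower bounds for $\log f$, $\log g$ and $\log h$ differ by a factor of order $\log\log\beta$, and we have not been able to remove it.

\begin{problem}\label{gap}
Is it true that $\log h(\beta)=O(\log^2\beta/\log\log\beta)$?
\end{problem}

The same gap appears in a Ramsey-type question. Let $a(N)$ be the largest integer such that every clique-acyclic digraph on $N$ vertices has an acyclic set of size $a(N)$. For large $N$ and suitable positive constants,
$$2^{c\sqrt{\log N}}\le a(N)\le2^{C\sqrt{\log N\log\log N}}.$$
The upper bound is Theorem~\ref{acyc}, applied with $s$ a large multiple of $\sqrt{\log N\log\log N}$ and restricted to $N$ of the vertices. The lower bound is the classical Erd\H{o}s--Hajnal estimate \cite{EH}, and it also follows from Theorem~\ref{main} and Proposition~\ref{transfer}.

For undirected graphs with a forbidden induced subgraph, Buci\'c, Nguyen, Scott and Seymour \cite{BNSS} improved the Erd\H{o}s--Hajnal estimate for cliques and independent sets to $2^{c\sqrt{\log N\log\log N}}$. We do not know how to adapt their argument to digraphs. By Proposition~\ref{transfer}, a positive answer to Problem~\ref{gap} would give the same improvement for $a(N)$. Theorems~\ref{lower} and~\ref{acyc} would then both be sharp up to the constant in the exponent.

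\end{document}
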